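\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sot}{\textsc{sot}}
\newcommand{\wot}{\textsc{wot}}

\begin{document}

\title{Unique Preduals for Semi-Dirichlet Algebras}
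\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson and Wright proved that free semigroup algebras have strongly unique preduals.
We prove this for every weak-$*$ closed semi-Dirichlet algebra with a faithful normal multiplicative expectation, and for each quotient of such an algebra by a weak-$*$ closed subspace.
The class contains the weak-$*$ closed algebra generated by any Toeplitz representation of any C*-correspondence, all free semigroupoid algebras, and all weak-$*$ closed subdiagonal algebras.
Examples show that neither the semi-Dirichlet condition nor the expectation can be omitted.
\end{abstract}
\maketitle

\section{Introduction}

The norm of a von Neumann algebra determines its weak-$*$ topology.
This is due to Grothendieck \cite{Gr} in the commutative case and to Sakai \cite{Sakai} in general, and Ando \cite{Ando} proved the same for $H^\infty$.
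Ando's theorem has been extended in two noncommutative directions.
Davidson and Wright \cite{DW} established it for free semigroup algebras, the \wot-closed unital algebras generated by isometries with orthogonal ranges.
Kennedy and Yang \cite{KY} then treated the quotients of the basic example $\fL_n$ by weak-$*$ closed two-sided ideals.
In the other direction, Ueda \cite{Ueda} proved it for Arveson's finite maximal subdiagonal algebras \cite{Arv}.
Blecher and Labuschagne \cite{BL} reached the $\sigma$-finite case, and found set theoretic obstructions to extending the underlying peak set theorem to all von Neumann algebras.
See \cite{BL2} for parts of this theory beyond the $\sigma$-finite case.

In this paper we prove one theorem which contains all of these uniqueness results.
Call a weak-$*$ closed unital algebra $\fA$ \textit{semi-subdiagonal} if $\fA^*\fA$ lies in the weak-$*$ closure of $\fA+\fA^*$, and this closure has a faithful normal expectation onto $\fA\cap\fA^*$ which is multiplicative on $\fA$.
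We show that a functional on such an algebra is weak-$*$ continuous if and only if it is completely additive (Theorem~\ref{T:additive}).
It follows that the quotient of $\fA$ by any weak-$*$ closed subspace, in any equivalent dual norm, has a strongly unique predual (Theorem~\ref{T:unique}).
No separability or $\sigma$-finiteness is assumed.

Every free semigroup algebra turns out to be semi-subdiagonal.
So is every free semigroupoid algebra of a directed graph \cite{DDL}, every Hardy algebra of a W*-correspondence \cite{MS}, and indeed the weak-$*$ closed unital algebra generated by an arbitrary Toeplitz representation of an arbitrary C*-correspondence (Corollary~\ref{C:examples}).
As far as we know, uniqueness of the predual is new for these three classes.
Even for $\fL_n$, the theorem replaces the two-sided ideals of \cite{KY} by arbitrary weak-$*$ closed subspaces.

One would like to dispense with the expectation, especially since continuous nest algebras lack one and still have unique preduals (see \cite{DW}).
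This is impossible.
In Section~\ref{S:counter} we construct an algebra $\fA$ with two non-isomorphic preduals for which $\fA+\fA^*$ is weak-$*$ dense in a von Neumann algebra.
We also construct an algebra with two non-isomorphic preduals which has the expectation and is generated by two isometries.
So both of our hypotheses are needed, as is the orthogonality of the ranges in the theorem of Davidson and Wright.

The proof in \cite{DW} exhibits certain ideals by means of intersections and sums of balls.
We use instead property (X) of Godefroy and Talagrand \cite{GT}, in a form that allows uncountable sums.
The survey \cite{Go} describes this property and its uses.
The idea of verifying it with analytic cut-off functions is in the tradition of Havin \cite{Havin}, Ando and Ueda.
To produce the cut-offs, we adapt a Krein--Smulyan argument of Hoffman and Rossi \cite{HR}, with resolvents in place of exponentials.
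This avoids conjugation operators, modular theory and Lebesgue decompositions.

\section{Background}

By a \textit{predual} of a Banach space $X$ we mean a closed subspace $E$ of $X^*$ such that the canonical map $X\to E^*$ is a surjective isometry.
The predual is \textit{strongly unique} if there is exactly one such subspace.
By the Hahn--Banach Theorem, one predual cannot properly contain another.
An \textit{equivalent dual norm} on $X=E^*$ is an equivalent norm which is $\sigma(X,E)$ lower semicontinuous.
The subspace $E$ is again a predual for such a norm.

A family $(x_i)_{i\in\Gamma}$ in $X$ is \textit{weakly summable} if the finite partial sums $x_\Lambda=\sum_{i\in\Lambda}x_i$ are bounded.
Then $\sum_i|\phi(x_i)|<\infty$ for all $\phi\in X^*$.
So the net $(x_\Lambda)$ converges in $\sigma(X,E)$ for each predual $E$.
For sequences, the next lemma is due to Godefroy and Talagrand \cite{GT}.

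\begin{lem}\label{L:sum}
The limit of $(x_\Lambda)$ is the same for all preduals of $X$.
\end{lem}

\begin{proof}
Put $r(y)=\sup_\Lambda\|y-x_\Lambda\|$, and let $s$ be the limit for one predual.
The vector $s-x_\Lambda$ is a weak-$*$ limit of finite partial sums, namely those over sets disjoint from $\Lambda$.
Hence $\|y-s+x_\Lambda\|\le r(y)$, and so $r(s-y)\le r(y)$.
Replacing $y$ by $s-y$ gives equality.
If $s'$ is the limit for another predual, then
\[ r(y+s'-s)=r(s-y)=r(y) \quad\text{for all } y\in X. \]
Thus $n\|s'-s\|\le r(n(s'-s))=r(0)$ for all $n$, and $s'=s$.
\end{proof}

We write $\sum_i x_i$ for this limit.
A functional $\phi\in X^*$ is \textit{completely additive} if $\phi(\sum_i x_i)=\sum_i\phi(x_i)$ for every weakly summable family.

\begin{cor}\label{C:quotient}
Suppose that a predual $E$ of $X$ contains every completely additive functional.
Then for every $\sigma(X,E)$ closed subspace $Y$, the quotient $X/Y$ has a strongly unique predual in each equivalent dual norm.
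Moreover, $E$ is weakly sequentially complete.
\end{cor}

\begin{proof}
Let $q:X\to X/Y$ be the quotient map, and let $(x_i)$ be weakly summable in $X$.
Using the predual $Y_\perp\subset E$ of $X/Y$, we see that $\sum q(x_i)=q(\sum x_i)$.
If $\psi$ belongs to any other predual of $X/Y$, then Lemma~\ref{L:sum} shows that $\psi\circ q$ is completely additive.
So $\psi\in Y_\perp$, and the two preduals coincide.

Now suppose that $\phi_n\in E$ converge pointwise on $X$ to $\phi$.
The vectors $(\phi_n(x_i))_i$ are bounded in $\ell^1(\Gamma)$, and their sums over each subset of $\Gamma$ converge.
So they are weakly Cauchy, and converge in norm by Schur's Theorem.
Hence $\phi$ is completely additive.
\end{proof}

When $E$ is separable, a weakly summable family has countably many non-zero terms.
The hypothesis of the corollary then says exactly that $E$ has property (X).

Our weakly summable families will come from orthogonal projections and from resolvents.
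An operator $G$ is \textit{accretive} if $\re G\ge0$.
In that case $\|I-\ep(I+G)\|<1$ for small $\ep>0$.
So $(I+G)^{-1}$ lies in the closed unital algebra generated by $G$, and it is a contraction.

\begin{lem}\label{L:resolvent}
Let $G$ be accretive, let $Q$ be the projection onto $\ker G$, and put $J_k=(I+2^kG)^{-1}$ for $k\ge0$.
Then $\|J_kG\|\to0$, $J_k\to Q$ in the \sot, and $(J_k-J_{k+1})_{k\ge0}$ is weakly summable.
\end{lem}

\begin{proof}
Since $I-J_k=2^kGJ_k$, we have $\|J_kG\|\le2^{1-k}$.
Also $J_kQ=Q$.
Accretivity gives $\ker G=\ker G^*$, so the range of $G$ is dense in the range of $Q^\perp$.
Hence $J_k\to Q$ strongly.
For $\re z\ge0$,
\[
 \sum_{k\ge0}\Big|\frac1{1+2^kz}-\frac1{1+2^{k+1}z}\Big|
 \le\int_0^\infty\frac{|z|\,dt}{1+t^2|z|^2}\le\frac\pi2 .
\]
By von Neumann's inequality for the half plane, every finite partial sum of the family has norm at most $\pi/2$.
\end{proof}

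\section{Semi-subdiagonal Algebras}

Let $\fA$ be a weak-$*$ closed unital subalgebra of $\B(\H)$.
From now on, $\fA^*$ denotes the set of adjoints, and $\cS$ is the weak-$*$ closure of $\fA+\fA^*$.
We call $\fA$ \textit{semi-Dirichlet} if $\fA^*\fA\subset\cS$.
This is the weak-$*$ form of a notion of Davidson and Katsoulis \cite{DK}, who call it semi-$\sigma$-Dirichlet.

We say that $\fA$ is \textit{semi-subdiagonal} if it is semi-Dirichlet, and there are a von Neumann algebra $\fD$ with $I\in\fD\subset\fA$ and a weak-$*$ continuous positive projection $\Phi$ of $\cS$ onto $\fD$ such that
\begin{enumerate}
\item $\Phi(AB)=\Phi(A)\Phi(B)$ for $A,B\in\fA$;
\item if $A\in\fA$ and $\Phi(A^*A)=0$, then $A=0$.
\end{enumerate}
Every weak-$*$ closed subdiagonal algebra satisfies this definition, with $\cS$ the ambient von Neumann algebra.
Note that $\fD=\fA\cap\fA^*$.
Indeed, if $A\in\fA$ is self-adjoint and $B=A-\Phi(A)$, then $\Phi(B^*B)=\Phi(B)^2=0$.
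In particular, by Lemma~\ref{L:resolvent}, the kernel projection of an accretive element of $\fA$ belongs to $\fD$.

The first lemma converts weak-$*$ density of $\re\fA$ into an order estimate.
Its model is the argument of Hoffman and Rossi \cite{HR} for function algebras.
The truncation $F(I+\delta F)^{-1}$ is familiar from the work of Blecher and Read \cite{BR}.

\begin{lem}\label{L:majorant}
Let $\fA$ be semi-subdiagonal.
For every self-adjoint $U\in\cS$ and every $\ep>0$, there is an $F\in\fA$ such that
\[ \re F\ge U \quad\text{and}\quad \|\Phi(F)-\Phi(U)\|\le\ep . \]
\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of self-adjoint $U\in\cS$ for which this holds for all $\ep>0$.
It is a convex cone.
It contains $\re A$ for each $A\in\fA$, as one sees by taking $F=A-i\operatorname{Im}\Phi(A)$.
So it suffices to prove that $\mathcal C$ is weak-$*$ closed.
By the Krein--Smulyan Theorem, we need only consider a bounded net $U_\alpha\in\mathcal C$ with weak-$*$ limit $U$.
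After adding a scalar and rescaling, we may suppose that $0\le U_\alpha\le I$.

Fix $0<\delta<1$.
Choose $F_\alpha\in\fA$ with $\re F_\alpha\ge U_\alpha$ and $\|\Phi(F_\alpha-U_\alpha)\|\le\delta$.
This net need not be bounded, so we replace it by
\[
 F'_\alpha=F_\alpha(I+\delta F_\alpha)^{-1}
 =\delta^{-1}\big(I-(I+\delta F_\alpha)^{-1}\big)\in\fA ,
\]
which is bounded by $2/\delta$.

Write $I+\delta F_\alpha=C^{1/2}(I+iD)C^{1/2}$, where $C=I+\delta\re F_\alpha$ and $D=D^*$.
Then
\begin{align*}
 \re(I+\delta F_\alpha)^{-1}&=C^{-1/2}(I+D^2)^{-1}C^{-1/2}\le C^{-1}\\
 &\le(I+\delta U_\alpha)^{-1}\le I-\delta U_\alpha+\delta^2I .
\end{align*}
Therefore $\re F'_\alpha\ge U_\alpha-\delta I$.
Next, $B=\Phi(F_\alpha)$ is accretive and $\|B\|\le2$.
Since $\Phi$ is multiplicative on $\fA$,
\[ \|\Phi(F'_\alpha)-B\|=\|\delta B^2(I+\delta B)^{-1}\|\le4\delta . \]
Thus $\|\Phi(F'_\alpha-U_\alpha)\|\le5\delta$.

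Let $F'$ be a weak-$*$ cluster point of $(F'_\alpha)$, and put $F=F'+\delta I$.
Then $\re F\ge U$ and $\|\Phi(F-U)\|\le6\delta$.
As $\delta$ was arbitrary, $U\in\mathcal C$.
\end{proof}

We deduce an analytic form of Egorov's Theorem.

\begin{lem}\label{L:Egorov}
Let $\fA$ be semi-subdiagonal, and let $\rho$ be a normal state on $\fD$.
Suppose that $A_n\in\fA$ and $\rho(\Phi(A_n^*A_n))\le4^{-n}$ for $n\ge1$.
Then there is an accretive $G\in\fA$, with kernel projection $Q$, such that
\[ \rho(Q)=0 \quad\text{and}\quad \|A_nG\|^2\le2^{-n}\ \text{ for all } n. \]
\end{lem}

\begin{proof}
The operator $U_N=\sum_{n=1}^N2^nA_n^*A_n$ lies in $\cS$ because $\fA$ is semi-Dirichlet.
By Lemma~\ref{L:majorant}, there is an $F_N\in\fA$ with $\re F_N\ge U_N$ and $\|\Phi(F_N-U_N)\|\le1/N$.
Put $G_N=(I+F_N)^{-1}$.
For $n\le N$,
\[
 0\le 2^nG_N^*A_n^*A_nG_N\le G_N^*(I+\re F_N)G_N=\re G_N\le I .
\]
So any weak-$*$ cluster point $G$ of the contractions $G_N$ is accretive and satisfies $\|A_nG\|^2\le2^{-n}$.

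Let $B_N=I+\Phi(U_N)$.
Then $\rho(B_N)\le2$.
Also $\Phi(G_N)=(I+\Phi(F_N))^{-1}$, so $\|\Phi(G_N)-B_N^{-1}\|\le1/N$.
Since $Q\in\fD$, the Cauchy--Schwarz inequality gives
\[
 \rho(Q)^2\le\rho(B_N)\,\rho(QB_N^{-1}Q)
 \le2\,\big|\rho(\Phi(QG_NQ))\big|+\frac2N .
\]
Along a subnet on which $G_N\to G$, the right side tends to $0$ because $GQ=0$.
\end{proof}

\begin{thm}\label{T:additive}
For a bounded linear functional $\phi$ on a semi-subdiagonal algebra $\fA$, the following are equivalent.
\begin{enumerate}
\item $\phi$ is weak-$*$ continuous.
\item $\phi$ is completely additive.
\item For every $A\in\fA$,
\begin{enumerate}
\item $\phi(A)=\sum_i\phi(AP_i)$ for each orthogonal family of projections $P_i\in\fD$ with sum $I$, and
\item $\phi(AJ_k)\to\phi(AQ)$ for each accretive $G\in\fA$, where $J_k$ and $Q$ are as in Lemma~\ref{L:resolvent}.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
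Clearly (1) implies (2).
The families $(AP_i)$ and $(A(J_k-J_{k+1}))$ are weakly summable, with sums $A$ and $A(J_0-Q)$.
So (2) implies (3).

Assume (3), with $\phi\ne0$.
By Zorn's Lemma, choose an orthogonal family $(P_i)$ with sum $I$ consisting of support projections of normal states on $\fD$.
Put $\phi_i(A)=\phi(AP_i)$.
If $\Lambda$ is a finite set of indices and the $A_i$ are contractions, then
\[ \Big\|\sum_{i\in\Lambda}A_iP_i\Big\|^2=\Big\|\sum_{i\in\Lambda}A_iP_iA_i^*\Big\|\le|\Lambda| . \]
Hence $\sum_{i\in\Lambda}\|\phi_i\|\le|\Lambda|^{1/2}\|\phi\|$, and so only countably many $\phi_i$ are non-zero.
The sum $P$ of the corresponding projections is the support of a normal state $\rho$ on $\fD$.
By (a), $\phi(A)=\phi(AP)$ for all $A\in\fA$.

Write $\|A\|_2=\rho(\Phi(A^*A))^{1/2}$.
We claim that $\phi(A_n)\to0$ whenever the $A_n\in\fA$ are contractions with $\|A_n\|_2\to0$.
By passing to subsequences, it is enough to prove this when $\|A_n\|_2\le2^{-n}$.
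Take $G$ and $Q$ from Lemma~\ref{L:Egorov}.
As $\rho(Q)=0$, we have $QP=0$, and thus $\phi(AQ)=\phi(AQP)=0$.
By (b), the functionals $\psi_k(A)=\phi(AJ_k)$ tend to $0$ pointwise.

In fact they tend to $0$ in norm.
Extend $\phi$ to $\B(\H)$, and write $\phi(A)=\langle\pi(A)\xi,\eta\rangle$ for a unital $*$-representation $\pi$.
Lemma~\ref{L:resolvent}, applied to $\pi(G)$, shows that the vectors $\pi(J_k)\xi$ converge in norm.
So $(\psi_k)$ converges in norm, necessarily to $0$.

Since $I-J_k=2^kGJ_k$,
\[ |\phi(A_n)|\le\|\psi_k\|+2^k\|\phi\|\,\|A_nG\| . \]
Letting $n\to\infty$ and then $k\to\infty$ proves the claim.

If a bounded net $A_\alpha\in\fA$ tends to $0$ in the \sot, then $A_\alpha^*A_\alpha\to0$ weak-$*$, and so $\|A_\alpha\|_2\to0$.
By the claim, $\phi$ is therefore \sot-continuous on bounded sets.
The unit ball of $\ker\phi$ is then convex and \sot-closed, hence weak-$*$ closed.
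Now (1) follows from the Krein--Smulyan Theorem.
\end{proof}

Together with Corollary~\ref{C:quotient}, this yields our main result.

\begin{thm}\label{T:unique}
Every semi-subdiagonal algebra $\fA$ has a strongly unique predual.
So does the quotient of $\fA$ by any weak-$*$ closed subspace, in any equivalent dual norm.
The predual of $\fA$ is weakly sequentially complete, and has property \textup{(X)} when it is separable.
\end{thm}

Condition (3) also controls preduals which are not isometric but respect the product.
For von Neumann algebras, the following is due to Daws, Pham and White \cite{DPW}.

\begin{cor}
Let $\theta$ be a Banach algebra isomorphism of a semi-subdiagonal algebra $\fA$ onto a Banach algebra which is a dual space with separately weak-$*$ continuous multiplication.
Then $\theta$ is weak-$*$ continuous.
\end{cor}

\begin{proof}
Let $\tau$ be the topology on $\fA$ obtained by pulling back the weak-$*$ topology of the range.
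Bounded sets are relatively $\tau$-compact.
If $C$ is a $\tau$-cluster point of $(J_k)$, then $CG=0$ and $CQ=Q$.
The first identity gives $C=CJ_k$ for all $k$, so $C=CQ=Q$.
Likewise a $\tau$-cluster point $C$ of the finite partial sums of $(P_i)$ satisfies $CP_i=P_i$ for all $i$, so $C=I$.
Hence every $\tau$-continuous functional satisfies (3).
\end{proof}

\section{Free Semigroup Algebras and Correspondences}

We now verify the hypotheses for free semigroup algebras and their relatives.
Operators on $\H$ act diagonally on the direct sum $\H^{(\infty)}$ of countably many copies of $\H$.
Every weak-$*$ continuous functional is a vector functional there.
Given an ideal $\fA_0$ of $\fA$, call a vector $\zeta\in\H^{(\infty)}$ \textit{wandering for $\fA_0$} if $\fA_0\zeta\perp\zeta$.

\begin{lem}\label{L:wandering}
Let $\fA$ be semi-Dirichlet.
Let $\fD$ be a von Neumann algebra with $I\in\fD\subset\fA$, and let $\fA_0$ be an ideal of $\fA$ such that $\fD+\fA_0$ is weak-$*$ dense in $\fA$.
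If no non-zero element of $\fA$ annihilates all wandering vectors for $\fA_0$, then $\fA$ is semi-subdiagonal.
\end{lem}

\begin{proof}
Let $\Theta$ be the direct sum, over all wandering vectors $\zeta$, of the compressions to the subspaces $\overline{\fD\zeta}$.
This is a normal positive map on $\B(\H)$.
It vanishes on $\fA_0$, since $\fD\fA_0\fD\subset\fA_0$.
On $\fD$ it is a $*$-representation, which is injective by hypothesis.
So $\Theta(\fD)$ is a von Neumann algebra, and by density it contains $\Theta(\cS)$.
Thus $\Phi=(\Theta|_\fD)^{-1}\circ\Theta|_\cS$ is a weak-$*$ continuous positive projection onto $\fD$.
It is multiplicative on $\fD+\fA_0$, and hence on $\fA$ by separate weak-$*$ continuity of the product.
If $\Phi(A^*A)=0$, then $A$ annihilates every wandering vector, so $A=0$.
\end{proof}

\begin{eg}
Let $\Sigma$ be a cancellative monoid in which any two principal right ideals are either disjoint or nested.
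Free monoids are examples, and so are free products of copies of $[0,\infty)$.
Let $\fA$ be the weak-$*$ closed span of the left translations $L_s$ on $\ell^2(\Sigma)$.
Each product $L_s^*L_t$ has the form $L_u$, $L_u^*$ or $0$, so $\fA$ is semi-Dirichlet.
Let $\fD$ and $\fA_0$ be the weak-$*$ closed spans of the translations by invertible and by non-invertible elements, respectively.
Every standard basis vector is wandering for $\fA_0$.
Hence $\fA$ is semi-subdiagonal.
\end{eg}

Let $\fM$ be a von Neumann algebra on $\H$, and let $\cX\subset\B(\H)$ be an $\fM$-bimodule with $\cX^*\cX\subset\fM$.
Write $\cP$ for the algebra, and $\fW$ for the von Neumann algebra, generated by $\fM$ and $\cX$.
The main case of the next theorem is $P_0=0$; the projection is included in order to handle \wot-closures.
The use of the ideal $\fJ$ in the proof follows Davidson, Katsoulis and Pitts \cite{DKP}.

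\begin{thm}\label{T:correspondence}
Let $P_0\in\fW$ be a projection such that $P_0^\perp\H$ is invariant for $\cP$.
Then the weak-$*$ closure $\fS$ of $\cP+\fW P_0$ is a semi-subdiagonal algebra.
\end{thm}

\begin{proof}
Since $P_0A=P_0AP_0$ for $A\in\cP$, the space $\cP+\fW P_0$ is an algebra with $\fW P_0$ as an ideal.
Let $\cX^k$ be the span of the $k$-fold products from $\cX$, with $\cX^0=\fM$.
Then $\cX^*\cX^{k+1}\subset\cX^k$, whence $\cP^*\cP\subset\cP+\cP^*$.
Also $\fW P_0$ is a left ideal of $\fW$.
By separate weak-$*$ continuity of the product, $\fS$ is a semi-Dirichlet algebra.

For $k\ge0$, let $\fS_k$ be the weak-$*$ closure of $\sum_{j\ge k}\cX^j+\fW P_0$.
These are ideals of $\fS=\fS_0$, and
\[ (\fS_1)^k\subset\fS_k \quad\text{and}\quad \cX^*\fS_{k+1}\subset\fS_k . \]
So $\fJ=\bigcap_k\fS_k$ is an ideal of $\fS$ which is invariant under left multiplication by $\fM$, $\cX$ and $\cX^*$.
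It is therefore a weak-$*$ closed left ideal of $\fW$, and $\fJ=\fW P$ for a projection $P\in\fJ$.
From $P\fS\subset\fJ$ we get $P\fS P^\perp=0$.
In particular, $P$ commutes with $\fM$.

Let $\fJ'$ be the set of elements of $\fS$ that annihilate all wandering vectors for $\fS_1$.
We claim that $\fJ'\subset\fJ$.
Take $A\in\fJ'$ and $\xi\in\H^{(\infty)}$.
The subspace $\mathcal N=\overline{\fS_1\xi}$ is invariant for $\fS$.
Write $\xi=\zeta+\eta$ with $\eta\in\mathcal N$ and $\zeta\perp\mathcal N$.
Then $\fS_1\zeta\subset\mathcal N$, so $\zeta$ is wandering, and $A\xi=A\eta\in\mathcal N$.
As $\xi$ is arbitrary, the Hahn--Banach Theorem gives $A\in\fS_1$.
It follows that $\cX^*\fJ'\subset\fS$, and hence that $\cX^*\fJ'\subset\fJ'$.
So $\fJ'$ is also a weak-$*$ closed left ideal of $\fW$, say $\fJ'=\fW P'$ for a projection $P'\in\fS_1$.
Then $P'=(P')^k\in\fS_k$ for all $k\ge1$, which proves the claim.

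Now put
\[ \fD=P\fW P+\fM P^\perp \quad\text{and}\quad \fA_0=P^\perp\fS_1 . \]
Then $\fD$ is a von Neumann algebra with $\fM\subset\fD\subset\fS$.
Since $\fS P^\perp=P^\perp\fS P^\perp$, the space $\fA_0$ is an ideal of $\fS$ contained in $\fS_1$.
Each $A\in\fS_1$ equals $PAP+P^\perp A$.
So $\fD+\fA_0$ contains the dense subspace $\fM+\fS_1$.
The wandering vectors for $\fA_0$ include those for $\fS_1$, as well as all of $P\H^{(\infty)}$.
If $A\in\fS$ annihilates them all, then $A\in\fW P$ by the claim, and so $A=AP=0$.
Thus Lemma~\ref{L:wandering} applies.
\end{proof}

Recall that a \textit{Toeplitz representation} of a C*-correspondence $\mathcal E$ over a C*-algebra $\mathcal A$ consists of a $*$-representation $\pi$ of $\mathcal A$ on $\H$ and a bimodule map $t:\mathcal E\to\B(\H)$ with $t(e)^*t(f)=\pi(\langle e,f\rangle)$.
A \textit{free semigroupoid algebra} is the \wot-closed algebra generated by a non-degenerate Toeplitz--Cuntz--Krieger family of a countable directed graph.
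Free semigroup algebras correspond to graphs with one vertex.

\begin{cor}\label{C:examples}
The following algebras are semi-subdiagonal.
So they and all their quotients by weak-$*$ closed subspaces have strongly unique preduals.
\begin{enumerate}
\item The weak-$*$ closed unital algebra generated by a Toeplitz representation of a C*-correspondence; in particular, the Hardy algebra of a W*-correspondence.
\item Every free semigroup algebra and every free semigroupoid algebra.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), let $\fM=\pi(\mathcal A)''$, let $\cX$ be the span of $\fM\,t(\mathcal E)\,\fM$, and take $P_0=0$.
We have $t(e)^*Mt(f)\in\fM$ for $M\in\pi(\mathcal A)+\mathbb CI$, and hence for all $M\in\fM$.
So $\cX^*\cX\subset\fM$.
The Hardy algebra arises from the Fock representation induced by a faithful normal representation of the coefficient algebra \cite{MS}.

For (2), call the algebra $\fS$.
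Let $\fM$ be generated by the vertex projections, and let $\cX$ be the span of the edge operators.
The Structure Theorems of \cite{DKP} and \cite{DDL} provide a projection $P_0\in\fS$ such that $\fS P_0=\fW P_0$ and $P_0^\perp\H$ is invariant.
Moreover, $\fS P_0^\perp$ is either zero or canonically isomorphic and weak-$*$ homeomorphic to the left regular algebra of a subgraph.
The polynomials in the generators are weak-$*$ dense in the latter algebra.
So $\fS P_0^\perp$ is the weak-$*$ closure of $\cP P_0^\perp$, and $\fS$ is the weak-$*$ closure of $\cP+\fW P_0$.
\end{proof}

\section{Algebras without unique preduals}\label{S:counter}

As in \cite[Example~2.3]{DW}, we place a space with several preduals in the corner of a triangular algebra.
The additional work is to make the algebra satisfy one or the other of our two hypotheses.

Let $X=M[0,1]$ be the space of measures, with its predual $E_1=C[0,1]$.
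The atomic measures form an $\ell^1$-summand of $X$, so $X$ is isometric to $X\oplus_1\ell^1([0,1])$.
Hence $X$ also has a non-separable predual $E_2$, isometric to $C[0,1]\oplus_\infty c_0([0,1])$.
Let $\Omega$ be the closed unit ball of the dual of $X$, with its weak-$*$ topology.

Let $\H$ be separable and infinite dimensional, and let $\cY$ be the space of bounded linear maps from the trace class $\mathcal T(\H)$ into $X$.
For $j=1,2$, it is the dual of the projective tensor product $\mathcal T(\H)\hat\otimes E_j$.
So $\cV=\B(\H)\oplus\cY\oplus\B(\H)$ has two weak-$*$ topologies $\tau_1$ and $\tau_2$.
The first comes from a separable predual and the second from a non-separable one.
For $v=(A,Y,B)\in\cV$ and $z\in\Omega$, define $Y(z)\in\B(\H)$ and $v(z)\in\B(\H\otimes\mathbb C^2)$ by
\[
 \operatorname{tr}(Y(z)K)=z(YK)\ \text{ for } K\in\mathcal T(\H),
 \qquad v(z)=\begin{bmatrix}A&Y(z)\\0&B\end{bmatrix} .
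\]
For fixed $v$, the function $v(z)$ is bounded, affine and \wot-continuous on $\Omega$.
For fixed $z\in\Omega\cap E_j$, the map $v\mapsto v(z)$ is $\tau_j$ to weak-$*$ continuous.
The functions $Y(z)$ form a $\B(\H)$-bimodule, so the functions $v(z)$ form a unital algebra.

\begin{lem}\label{L:twopreduals}
Let $Z$ be a countable subset of $\Omega\cap E_1$, and let $T$ be a norm continuous function from $\Omega$ into the invertible operators on $\H\otimes\mathbb C^2$.
Suppose either that $Z$ is norm dense in $\Omega\cap E_1$, or that $T=I$ and the convex hull of $Z$ is norm dense there.
Then
\[ \fA(Z,T)=\Big\{\bigoplus_{z\in Z}T(z)v(z)T(z)^{-1}:v\in\cV\Big\} \]
is a weak-$*$ closed unital subalgebra of $\fN=\ell^\infty(Z,\B(\H\otimes\mathbb C^2))$ which has both a separable and a non-separable predual.
\end{lem}

\begin{proof}
The function $z\mapsto\|T(z)v(z)T(z)^{-1}\|$ is lower semicontinuous on $\Omega$, and is convex when $T=I$.
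By Goldstine's Theorem, each set $\Omega\cap E_j$ is dense in $\Omega$.
So this function has the same supremum $N(v)$ over $Z$, $\Omega\cap E_1$, $\Omega$ and $\Omega\cap E_2$.
Since $T$ and $T^{-1}$ are bounded, $N$ is an equivalent norm on $\cV$.
Computing it over $\Omega\cap E_j$ shows that it is $\tau_j$ lower semicontinuous.
Thus it is a dual norm for both topologies.
Finally, the natural map of $(\cV,N)$ into $\fN$ is isometric and $\tau_1$ to weak-$*$ continuous.
So its range $\fA(Z,T)$ is weak-$*$ closed.
\end{proof}

The first example shows that the expectation is needed.
The commutator identity used in the proof is the one behind Voiculescu's dual system for a semicircular family \cite{Voi}.

\begin{thm}
There is a weak-$*$ closed unital subalgebra $\fA$ of a von Neumann algebra $\fN$ such that $\fA+\fA^*$ is weak-$*$ dense in $\fN$, and $\fA$ has two non-isomorphic preduals.
\end{thm}

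\begin{proof}
Take $Z$ norm dense in $\Omega\cap E_1$.
Countably many elements of $X$ separate the points of $Z$, and the unital $*$-algebra of functions that they generate is weak-$*$ dense in $\ell^\infty(Z)$.
So there are self-adjoint contractions $d_j\in C(\Omega,M_2)$, $j\ge1$, whose restrictions to $Z$ span a weak-$*$ dense subspace of $\ell^\infty(Z,M_2)$.

Realize $\H$ as the Fock space $\ell^2(\mathbb F_\infty^+)$, with left and right creation operators $L_j$ and $R_j$.
Let $P_\varnothing$ be the projection onto the span of the vacuum vector, and put $S_j=L_j+L_j^*$.
A check on basis vectors gives $[S_j,R_k]=\delta_{jk}P_\varnothing$.
Taking adjoints, we see that each $S_j$ commutes with the unital $*$-algebra $\mathcal R$ generated by the operators $R_k+R_k^*$.
Therefore
\[ [S_j,BR_kC]=\delta_{jk}BP_\varnothing C \quad\text{for } B,C\in\mathcal R . \]
The vacuum is cyclic for $\mathcal R$, by induction on word length.
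So the operators $BP_\varnothing C$ span a weak-$*$ dense subspace of $\B(\H)$.

Define
\[ T(z)=\Big(I+\sum_{j\ge1}2^{-j-2}S_j\otimes d_j(z)\Big)^{1/2} . \]
The series converges uniformly and has norm at most $1/2$.
So Lemma~\ref{L:twopreduals} applies to $\fA=\fA(Z,T)$.
Regard $T$ as a positive invertible element of $\fN$.
For $A\in\B(\H)$, we have $T(A\otimes I)T^{-1}\in\fA$ and $T^{-1}(A\otimes I)T\in\fA^*$.
Their difference is $T^{-1}[T^2,A\otimes I]T^{-1}$.
Taking $A=BR_kC$ shows that
\[ T^{-1}(BP_\varnothing C\otimes d_k)T^{-1}\in\fA+\fA^* . \]
These operators span a weak-$*$ dense subspace of $\fN$.
\end{proof}

The second example shows that the semi-Dirichlet condition is needed.
By Corollary~\ref{C:examples}, the number of generators cannot be reduced.

\begin{thm}
There is a weak-$*$ closed unital algebra $\fA$ generated by two isometries which has two non-isomorphic preduals.
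It lies in a von Neumann algebra with a faithful normal expectation onto $\fA\cap\fA^*$ which is multiplicative on $\fA$.
\end{thm}

\begin{proof}
Let $Z$ be a countable dense subset of the unimodular functions in $C[0,1]$.
Its convex hull is dense in the unit ball by the Russo--Dye Theorem.
So Lemma~\ref{L:twopreduals} applies to $\fA=\fA(Z,I)$.
To obtain the expectation of $\fN$ onto $\fA\cap\fA^*=\B(\H)\oplus\B(\H)$, delete the off-diagonal entries and average over $Z$ with strictly positive weights.

Take $\H=\ell^2$, and let $(t_j)$ be dense in $[0,1]$.
Let $Y_0\in\cY$ be the diagonal matrix whose entries are the point masses $\delta_{t_j}$.
Then $Y_0(z)=\operatorname{diag}(z(t_j))$ is unitary for $z\in Z$.
Let $V_1e_j=e_{2j}$ and $V_2e_j=e_{2j-1}$, and let $W$ be a unitary on $\H$ with no zero matrix entries.
Then
\[
 V=\begin{bmatrix}WV_1&2^{-1/2}WV_2Y_0\\0&2^{-1/2}W\end{bmatrix}
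\]
is an isometry in $\fA$.
Let $U\in\B(\H)\oplus\B(\H)$ be a diagonal unitary whose diagonal entries are all distinct.

By the Mean Ergodic Theorem, the weak-$*$ closed algebra generated by $U$ and $V$ contains the eigenprojections of $U$.
Multiplying $V$ by these on both sides produces all matrix units of $\B(\H)\oplus\B(\H)$.
So the algebra contains $\B(\H)\oplus\B(\H)$, and therefore $(0,Y_0,0)$.
Its corner then contains every finite matrix with entries in the span of the $\delta_{t_j}$.
This span is $\sigma(X,E_1)$ dense in $X$, and each $Y\in\cY$ is the $\tau_1$ limit of its finite truncations.
Hence $U$ and $V$ generate $\fA$.
\end{proof}

Theorem~\ref{T:additive} does not apply to algebras of higher rank, such as $\fL_2\bar\otimes\fL_2$, because they are not semi-Dirichlet.
We leave open whether every completely additive functional on this algebra is weak-$*$ continuous.

\end{document}
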